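# Reality of Bethe roots in the ODE/IM correspondence for affine Toda field equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which solution of the Bethe ansatz equations is produced by the linear problem of the modified affine Toda field equation. For every simply-laced Lie algebra, and at arbitrary mass, we prove that all Bethe roots are real and simple and that every Bethe quantum number is occupied exactly once. When the exponent $M$ of the potential exceeds $1$, we prove that these equations and the leading growth of the roots determine the roots uniquely, and that the counting functions satisfy the Destri–de Vega equations. In the conformal limit it follows that the zeros of the $ADE$ spectral determinants are positive and simple. The results extend to the Toda equations of types $B_r^{(1)}$, $C_r^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$ and $A_{2r}^{(2)}$.

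## 1 Introduction

The ODE/IM correspondence began with the identification of spectral determinants of anharmonic oscillators with vacuum eigenvalues of $\mathbf Q$-operators [1, 2]. It was extended to $A_r$ in [3], and to the classical algebras in [4, 5] by means of the $\psi$-system. Masoero, Raimondo and Valeri [6] proved the $\psi$-system and the $Q\tilde Q$-relations for all simple Lie algebras in the conformal case; see also [7, 8]. The conformal problems for untwisted non-simply laced algebras give folded relations [9, 10].

Lukyanov and Zamolodchikov [11] found a massive version based on the modified sinh-Gordon equation, which was generalized in [12, 13]. Ito and Locke [14] proposed massive $\psi$-systems for the duals of the untwisted affine algebras and for $A^{(2)}_{2r}$. They derived Bethe ansatz equations in the conformal limit and conjectured that the massive $Q$-functions describe a vacuum state. The massive functional relations for types $A$ and $D$ were studied further in [15, 16].

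Functional relations alone do not select a state. The ground state is distinguished by having real roots and no holes, and this property is the input for the non-linear integral equations of [17]. For $A_1$ in the conformal limit, reality follows from self-adjointness, and the Bethe equations have been analyzed rigorously [18]. In higher rank the spectral problem is not self-adjoint. There the ground state property has been tested numerically [4, 9] and used to derive integral equations [3, 15]. To our knowledge it has not been proved, even in the conformal limit.

In this paper we prove it at arbitrary mass (Theorem 1). We then deduce uniqueness and the integral equations (Theorem 2) and the conformal statement (Theorem 3). The massive theory is essential to the argument, because its infrared limit is a regime in which all the roots can be located. From there we deform the parameters, in the spirit of Yang and Yang's treatment of the finite XXZ chain [19]. Two roots cannot collide because they carry different quantum numbers, and uniform asymptotic estimates prevent complex roots from entering from infinity.

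Section 2 sets up the Toda equation and defines the $Q$-functions. Section 3 proves the $\psi$-system at finite mass and gives the limits of the $Q$-functions. Section 4 contains the three theorems and the non-simply laced cases. The analytic estimates are proved in two appendices.

## 2 Affine Toda field equations

### 2.1 Lie algebra preliminaries

Let $\mathfrak g$ be simply-laced, of rank $r$ and Coxeter number $h$, and put $\eta=\pi/h$. We identify the Cartan subalgebra $\mathfrak h$ with its dual, with roots of squared length $2$. Indices $a,b$ run over $1,\dots,r$, and $j,l$ run over $0,\dots,r$.

We write $\alpha_a$, $\omega_a$ and $\rho$ for the simple roots, the fundamental weights and the Weyl vector. The lowest root is $\alpha_0$, and $\sum_jn_j\alpha_j=0$ with $n_0=1$. The Cartan matrix is $C_{ab}=2\delta_{ab}-B_{ab}$, and $b\sim a$ means $B_{ab}=1$. Fix a colouring $\sigma_a\in\{0,1\}$ in which adjacent nodes have different colours.

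Every module has an orthonormal weight basis in which the root vectors $E_j$ of $\alpha_j$ are real matrices and $E_j^\top$ is a root vector of $-\alpha_j$. We scale them so that $[E_j,E_l^\top]=\delta_{jl}n_j\alpha_j$. Put
$$\Lambda_\sigma=(-1)^\sigma E_0+\sum_aE_a,\qquad S^k=e^{2i\eta k\rho}.$$
The matrix $\Lambda_\sigma$ is real and normal, and $S^k\Lambda_\sigma S^{-k}=e^{2i\eta k}\Lambda_{\sigma+2k}$ for $k\in\frac12\mathbb Z$.

In the fundamental module $V^{(a)}$, let $\mathbf e_1,\mathbf e_2$ be the basis vectors of weights $\omega_a$ and $\omega_a-\alpha_a$. Let
$$\iota:\textstyle\bigwedge^2V^{(a)}\to\bigotimes_{b\sim a}V^{(b)}$$
be the homomorphism that sends $\mathbf e_1\wedge\mathbf e_2$ to $\bigotimes\mathbf e_1$ and kills the other irreducible summands. We say that non-zero vectors $\mathbf q_a\in V^{(a)}$ *form a flag* if they are highest weight vectors for a common Borel subalgebra. Since the flag variety is compact, this property passes to non-zero limits.

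The following lemma is essentially contained in [6, 7]. We include a proof in the form we need.

**Lemma 1.** *For a suitable sign of $E_0$, the matrix $\Lambda_{\sigma_a}$ has on $V^{(a)}$ a simple eigenvalue $\mu_a>0$ with a real eigenvector $\mathbf v_a$, such that the vectors $S^{-\sigma_a/2}\mathbf v_a$ form a flag and*
$$\sum_{b\sim a}\mu_b=2\mu_a\cos\eta,\tag{2.1}$$
$$\operatorname{Re}\,e^{i\psi}(\mu_a-\nu)\ge0\quad\text{for every eigenvalue }\nu\text{ and }|\psi|\le\eta,\tag{2.2}$$
$$\iota(S^{1/2}\mathbf v_a\wedge S^{-1/2}\mathbf v_a)=K_a\bigotimes_{b\sim a}\mathbf v_b,\qquad K_a\ne0.\tag{2.3}$$

*Proof.* Kostant [20] showed that $\Lambda_0$ is regular semisimple and that $\operatorname{Ad}S$ acts on its centralizer $\mathfrak h'$ as a Coxeter element. The eigenspace of this element for $e^{2i\eta}$ is one-dimensional and is spanned by $\Lambda_0$. Choose simple roots $\beta_a$ for $\mathfrak h'$, with fundamental weights $\varpi_a$, so that the Coxeter element is $\mathsf w_1\mathsf w_0$. Here $\mathsf w_\sigma$ is the product of the simple reflections of colour $\sigma$.

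Take a positive solution of (2.1), and define $\Lambda_*\in\mathfrak h'$ by $\varpi_a(\Lambda_*)=\mu_ae^{i\eta\sigma_a}$. Then
$$\beta_a(\Lambda_*)=-2ie^{i\eta}\mu_a\sin\eta\quad(\sigma_a=0),\qquad \beta_a(\Lambda_*)=2i\mu_a\sin\eta\quad(\sigma_a=1).$$
It follows that $\mathsf w_1\Lambda_*=\bar\Lambda_*$ and $\mathsf w_0\Lambda_*=e^{2i\eta}\bar\Lambda_*$, where the bar conjugates the coordinates $\varpi_a$. Hence $\Lambda_0=c\Lambda_*$ for some $c\neq0$.

The invariant polynomials are spanned by traces of powers and are generated in degrees at most $h$. Those of degree $1,\dots,h-1$ vanish at $\Lambda_0$, so $\operatorname{tr}\Lambda_0^h\ne0$ in some module. This trace is real, and so is $\operatorname{tr}\Lambda_*^h$. Therefore $c^h$ is real. Changing the sign of $E_0$ multiplies $\Lambda_0$ by $e^{i\eta}$ up to conjugation, so after rescaling $\mu$ we may take $c=1$.

Let $\mathbf u_a$ be a highest weight vector for the $\beta_b$, and put $\mathbf v_a=S^{\sigma_a/2}\mathbf u_a$. We have $\operatorname{Re}e^{i\psi}\beta_b(\Lambda_0)>0$ for $-\eta<\psi<0$. So the eigenvalues $\varpi_a(\Lambda_0)$ and $(\varpi_a-\beta_a)(\Lambda_0)$ are simple, and (2.2) holds on one half of $[-\eta,\eta]$. Since $\Lambda_{\sigma_a}$ is real, (2.2) also holds on the other half, and $\mathbf v_a$ can be chosen real.

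The eigenvector for $(\varpi_a-\beta_a)(\Lambda_0)$ is $S\mathbf u_a$ if $\sigma_a=1$, and $S^{-1}\mathbf u_a$ if $\sigma_a=0$. Its wedge product with $\mathbf u_a$ is a highest weight vector of the top summand. So $\iota$ maps it to a non-zero multiple of $\bigotimes\mathbf u_b$, which gives (2.3). ∎

From now on $E_0$ and $E_0^\top$ act on $V^{(a)}$ with the additional sign $(-1)^{\sigma_a}$, and we write $\Lambda$ for $\Lambda_{\sigma_a}$.

### 2.2 Modified affine Toda field equation

Fix $M>0$ and put $N=hM$, $z=te^{i\theta}$ and $p=z^N-s^N$. We scale the coupling and the mass parameter of [14] to $1$, so that $s$ carries the mass scale. With $p_0=p$ and $p_a=1$, the equation is
$$\partial\bar\partial\phi=\sum_jn_j|p_j|^2\alpha_je^{\alpha_j\cdot\phi}.\tag{2.4}$$
The field is real and smooth on the cone $t>0$, $\theta\sim\theta+2\pi/N$, and satisfies
$$\phi=2g\log t+O(1)\quad(t\to0),\qquad\phi=2M\rho\log t+O(1)\quad(t\to\infty).\tag{2.5}$$
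As in [14], the twist $g$ lies in the simplex
$$\mathcal A=\{g:\ k_j:=1+\alpha_j\cdot g>0\text{ for all }j\}.$$
Note that $\sum_jn_jk_j=h$. Equation (2.4) is the compatibility condition of the linear problem $(d+\mathbf A)\Psi=0$, where
$$\mathbf A=\tfrac12(\partial\phi\,dz-\bar\partial\phi\,d\bar z)+\sum_je^{\alpha_j\cdot\phi/2}\big(e^\lambda p_jE_j\,dz+e^{-\lambda}\bar p_jE_j^\top d\bar z\big).\tag{2.6}$$

Put $u=\phi-\frac2h\rho\log|p|$ and $dw=p^{1/h}dz$. Let $\mathsf d$ be the distance, in the flat metric $|dw|$, to the set consisting of the apex and the zero of $p$. Put $\tau=t(t+s)^M$. For each $c_0>0$,
$$|p|\ge c_0(t+s)^N\quad\Longrightarrow\quad\mathsf d\ge c\tau,\tag{2.7}$$
with $c>0$ independent of $s$. Indeed, a comparable lower bound for $|p|$ persists on a disc of radius proportional to $t$.

**Proposition 2.** *For $s\ge0$ and $g\in\mathcal A$, the problem (2.4), (2.5) has a unique solution. It is even in $\theta$ and has the following properties.*

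*(a) There are $\phi_0\in\mathfrak h$ and $\epsilon>0$ such that, for bounded $t$,*
$$|\phi-2g\log t-\phi_0|+t|\nabla(\phi-2g\log t)|\le Ct^\epsilon,\qquad t^2|\nabla^2\phi|\le C.$$
*The constants are locally uniform in $(s,g)$, and $\phi_0,\phi,\nabla\phi$ depend continuously on $(s,g)$.*

*(b) For $\mathsf d\ge1$ we have $|u|+|\nabla_wu|+|\nabla_w^2u|\le Ce^{-c\mathsf d}$, with constants depending only on $\mathfrak g$.*

*(c) Let $g=0$ and $s\to\infty$. On the ray of angle $\theta$, both $\sup|u|$ and $\int(|u|+|\nabla_wu|)|dw|$ tend to zero, locally uniformly for $-2\pi/N<\theta<0$.*

The proof is in Appendix A. Related existence theorems in type $A$ can be found in [21].

### 2.3 Asymptotic behavior

Let $s>0$. We work on the universal cover of the cone, cut along the segments $t\le s$, $\theta\in\frac{2\pi}N\mathbb Z$. There we take $p^{1/h}=z^M(1-(s/z)^N)^{1/h}$ with the principal branch, and $w=\int_s^zp^{1/h}dz$. As $t\to0$ in the sector $0<\pm\theta<2\pi/N$,
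$$w\to-\ell e^{\pm i\eta},\qquad\ell=\int_0^s(s^N-t^N)^{1/h}dt .$$

In $V^{(a)}$, the substitution
$$\Psi=e^{-\mu_a(e^\lambda w+e^{-\lambda}\bar w)}\,p^{-\rho/h}e^{\phi/2}\,Y\tag{2.8}$$
turns the linear problem into $(d+\mathcal N+\mathcal R)Y=0$, where
$$\mathcal N=(\Lambda-\mu_a)e^\lambda dw+(\Lambda^\top-\mu_a)e^{-\lambda}d\bar w,$$
$$\mathcal R=\partial_wu\,dw+e^{-\lambda}\sum_j(e^{\alpha_j\cdot u}-1)E_j^\top d\bar w.$$
Write $Y(P)=\mathcal U(P,P')Y(P')$ for the parallel transport.

Call an outgoing ray *admissible* if $|\operatorname{Im}\lambda+\arg dw|\le\eta$ along it. Since $\Lambda$ is normal, the Hermitian part of $\mathcal N$ has eigenvalues
$$2\cosh(\operatorname{Re}\lambda)\operatorname{Re}\big[(\nu-\mu_a)e^{i\operatorname{Im}\lambda}dw\big].$$
On an admissible ray these are non-positive by (2.2). Hence, for $P'$ beyond $P$,
$$\|\mathcal U(P,P')\|\le\exp\int_P^{P'}\|\mathcal R\|.\tag{2.9}$$

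The *central ray* is $\theta=-\operatorname{Im}\lambda/(M+1)$. On it,
$$\operatorname{Im}\lambda+\arg dw=\tfrac1h\arg\big(1-(s/z)^N\big).$$
So it is always admissible for $t>s$. It is admissible down to the apex when $\lambda$ lies in the strip
$$\Sigma=\{0<\operatorname{Im}\lambda<L\},\qquad L=\frac{2\pi(M+1)}N=2\eta+\frac{2\eta}M .$$

**Lemma 3.** *There is a unique solution $\Psi^{(a)}$ with $Y\to\mathbf v_a$ along the central ray. The same limit holds whenever $|\operatorname{Im}\lambda+(M+1)\theta|\le\eta$. The solution is entire in $\lambda$ and jointly continuous in $(\lambda,s,g)$.*

*Proof.* For large $t$ we have $\|\mathcal R\|\le Ce^{-c\tau}|dw|$, by Proposition 2(b). Uniqueness then follows from (2.9).

In the stated sector, admissibility fails by at most $o(1)$ as $t\to\infty$. So $\|\mathcal U(P,P')\|\le C_\varepsilon e^{\varepsilon\tau(P')}$ for every $\varepsilon>0$, both for fixed $P$ and for $P$ far out on the same ray as $P'$. Since $\mathcal N\mathbf v_a=0$,
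$$d_{P'}\,\mathcal U(P,P')\mathbf v_a=\mathcal U(P,P')\mathcal R(P')\mathbf v_a ,$$
and this one-form decays exponentially. Integrating it along rays and arcs shows that $Y(P)=\lim_{P'\to\infty}\mathcal U(P,P')\mathbf v_a$ exists, is independent of the direction within the sector, and tends to $\mathbf v_a$. The convergence is locally uniform in the parameters. ∎

Along a ray the linear problem reads
$$\partial_t\Psi+\Big[-\frac i{2t}\partial_\theta\phi+\sum_je^{\alpha_j\cdot\phi/2}\big(e^{\lambda+i\theta}p_jE_j+e^{-\lambda-i\theta}\bar p_jE_j^\top\big)\Big]\Psi=0.\tag{2.10}$$
Its coefficients are $O(t^{\epsilon-1})$ and $O(t^{k_j-1})$, so they are integrable at $t=0$. The angular equation tends to $(\partial_\theta+ig)\Psi=0$. Therefore
$$\mathbf Q_a(\lambda)=e^{(\lambda+i\theta)g}\lim_{t\to0}\Psi^{(a)}=Q_a(\lambda)\mathbf e_1+\tilde Q_a(\lambda)\mathbf e_2+\cdots$$
exists, is independent of $\theta$, and is never the zero vector. It is entire in $\lambda$ and jointly continuous in $(\lambda,s,g)$. It is real for real $\lambda$, because (2.10) is then real at $\theta=0$. For $M>1/(h-1)$, $Q_a$ is the $Q$-function of [14] up to a factor $\exp(\mathrm{const}\cdot\cosh\lambda)$.

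The symmetries of (2.6) show that $S\Psi^{(a)}(t,\theta+2\pi/N;\lambda-iL)$ solves the linear problem at $\lambda$. Its asymptotics follow from
$$w(e^{2\pi i/N}z)+\ell e^{i\eta}=e^{iL}\big(w(z)+\ell e^{-i\eta}\big).$$
With $D=e^{i\eta(\rho+g)}$, uniqueness in Lemma 3 gives the quasi-periodicity
$$\mathbf F_a(\lambda):=e^{-2\mu_a\ell\cosh(\lambda-i\eta)}D^{-1}\mathbf Q_a(\lambda)=e^{-2\mu_a\ell\cosh(\lambda-iL+i\eta)}D\,\mathbf Q_a(\lambda-iL).\tag{2.11}$$
Thus the zeros of $Q_a$ are $iL$-periodic. Moreover $\mathbf F_a(\lambda)=\overline{\mathbf F_a(\bar\lambda+iL)}$, so $\mathbf F_a$ is real on the *middle line* $\operatorname{Im}\lambda=L/2$. We write $F_a$ for its $\mathbf e_1$-component.

## 3 $\psi$-system

### 3.1 Functional relations

For $k\in\frac12\mathbb Z$ put $\Psi_k^{(a)}(\lambda)=S^{-k}\Psi^{(a)}(\lambda+2i\eta k)$. This solves the linear problem at $\lambda$ with colour $\sigma_a+2k$. The argument of [5, 6, 14] now gives
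$$\iota\big(\Psi^{(a)}_{-1/2}\wedge\Psi^{(a)}_{1/2}\big)=K_a\bigotimes_{b\sim a}\Psi^{(b)}.\tag{3.1}$$
Indeed, both sides solve the same linear problem. By Lemma 3, (2.1) and (2.3), they have the same leading term on the central ray. The estimate (2.9) holds in the tensor product, so they are equal.

Letting $t\to0$ gives
$$\iota\big(D\mathbf Q_a(\lambda-i\eta)\wedge D^{-1}\mathbf Q_a(\lambda+i\eta)\big)=K_a\bigotimes_{b\sim a}\mathbf Q_b(\lambda).\tag{3.2}$$
Write $f^{[n]}(\lambda)=f(\lambda+in\eta)$ and $\Pi_a=\prod_{b\sim a}Q_b$, and set
$$\gamma_a=\eta k_a\in(0,\pi),\qquad\delta_a=\eta(\rho+g)\cdot\omega_a,\qquad m_a=4\ell\mu_a\sin\eta .$$
Then $\sum_bC_{ab}\delta_b=\gamma_a$, and the top component of (3.2) is
$$e^{i\gamma_a}Q_a^{[-1]}\tilde Q_a^{[1]}-e^{-i\gamma_a}Q_a^{[1]}\tilde Q_a^{[-1]}=K_a\Pi_a.\tag{3.3}$$

We need one more property. The solutions $\Psi^{(a)}_{\sigma_a/2}$ all have colour $0$. By the proof of Lemma 3 they are, up to scalars, limits along a common ray of a single group element applied to the vectors $S^{-\sigma_a/2}\mathbf v_a$. So they form a flag. Letting $t\to0$, the vectors $D^{-\sigma_a}\mathbf Q_a(\lambda+i\eta\sigma_a)$ also form a flag.

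### 3.2 Limits of the $Q$-functions

**Proposition 4.**

*(a) As $\operatorname{Re}\lambda\to\pm\infty$ in $\Sigma$, $\mathbf F_a(\lambda)$ tends to a real non-zero vector $\mathbf q_a^\pm(s,g)$. The convergence is locally uniform in $(\operatorname{Im}\lambda,s,g)\in(0,L)\times(0,\infty)\times\mathcal A$.*

*(b) For $g=0$ and $s\to\infty$, $\mathbf F_a\to\mathbf v_a$ uniformly on closed substrips of $\Sigma$.*

*(c) All these limits have non-zero components along $\mathbf e_1$ and $\mathbf e_2$.*

*Proof.* Parts (a) and (b) are proved in Appendix B. For (c) we adapt Lusztig's observation that a Deligne–Lusztig variety of Coxeter type lies in the open Schubert cell [22].

Let $(\mathbf q_a)$ be one of the limiting families. By (2.1), relation (3.2) also holds for the $\mathbf F_a$. Since $L>2\eta$, its three arguments can be placed in $\Sigma$. In the limit, the vectors $D^{-\sigma_a}\mathbf q_a$ form a flag, and
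$$\iota(D\mathbf q_a\wedge D^{-1}\mathbf q_a)=K_a\bigotimes_{b\sim a}\mathbf q_b.\tag{3.4}$$

By the Bruhat decomposition there is a single Weyl group element $\mathsf w$ such that each $\mathbf q_a$ is a non-zero vector of weight $\mathsf w\omega_a$ plus vectors of lower weight. That weight space is one-dimensional, so every weight on the left of (3.4) is strictly lower than $2\mathsf w\omega_a$. The right side contains the weight $2\mathsf w\omega_a-\mathsf w\alpha_a$. Hence $\mathsf w\alpha_a>0$ for all $a$, and $\mathsf w=1$.

So the $\mathbf e_1$-components $c_a$ are non-zero. If $\tilde c_a$ are the $\mathbf e_2$-components, (3.4) gives $2ic_a\tilde c_a\sin\gamma_a=K_a\prod_{b\sim a}c_b\ne0$. ∎

## 4 Bethe ansatz equations

Define
$$\mathfrak a_a=e^{-2i\gamma_a}\frac{Q_a^{[2]}\,\Pi_a^{[-1]}}{Q_a^{[-2]}\,\Pi_a^{[1]}},\qquad T_a=e^{2i\gamma_a}Q_a^{[-2]}\tilde Q_a^{[2]}-e^{-2i\gamma_a}Q_a^{[2]}\tilde Q_a^{[-2]}.$$
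Shifting (3.3) by $\pm i\eta$ and eliminating $\tilde Q_a(\lambda)$ gives
$$T_aQ_a=K_ae^{i\gamma_a}Q_a^{[-2]}\Pi_a^{[1]}\,(1+\mathfrak a_a).\tag{4.1}$$
With $F^*(\lambda)=\overline{F(\bar\lambda)}$, the reality of $Q_a$ and (2.11) give
$$\mathfrak a_a(\lambda)=e^{i(m_a\sinh\lambda-2\delta_a)}\frac{F_a(\lambda+2i\eta)}{F_a^*(\lambda-2i\eta)}\prod_{b\sim a}\frac{F_b^*(\lambda-i\eta)}{F_b(\lambda+i\eta)}.\tag{4.2}$$
For real $\lambda$ we thus have $\mathfrak a_a=e^{iZ_a}$, with the *counting function*
$$Z_a(\lambda)=m_a\sinh\lambda-2\delta_a+2\arg F_a(\lambda+2i\eta)-2\sum_{b\sim a}\arg F_b(\lambda+i\eta).\tag{4.3}$$
Here $\arg F_b$ denotes the change of argument along the vertical segment that starts on the middle line. The function $Z_a$ is defined, and jointly continuous in $(\lambda,s,g)$, wherever these segments contain no zeros.

### 4.1 Reality of the roots

**Theorem 1.** *Let $\mathfrak g$ be simply-laced, $M>0$, $s>0$ and $g\in\mathcal A$. Modulo $iL$, all zeros of $Q_a$ are real and simple. They form an increasing sequence $(\lambda_n^{(a)})_{n\in\mathbb Z}$ with*
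$$Z_a(\lambda_n^{(a)})=(2n+1)\pi\qquad\text{for every }n\in\mathbb Z.\tag{4.4}$$
*In particular the Bethe ansatz equation $\mathfrak a_a=-1$ holds at every root, with no genericity assumption, and*
$$m_a\sinh\lambda_n^{(a)}=(2n+1)\pi+2\delta_a+o(1)\qquad(|n|\to\infty).\tag{4.5}$$

Proposition 4 gives no direct information on the real axis. The next lemma uses (4.1) to supply it.

**Lemma 5.** *For each compact set of parameters $(s,g)$ there is an $X$ such that the following holds in the region $|\operatorname{Re}\lambda|\ge X$, $|\operatorname{Im}\lambda|\le L/2$. At real points $Z_a$ is defined and $Z_a'>0$. The zeros of $Q_a$ are simple, and they are exactly the real points where $Z_a\in(2\mathbb Z+1)\pi$. For $g=0$ and large $s$, one may take $X=0$.*

*Proof.* We work sufficiently far into the limit (a) or (b) of Proposition 4. Fix $y_0>0$ with $2y_0<\min(\eta,L-2\eta)$. By Proposition 4(c) and conjugation symmetry, there are no zeros with $y_0\le|\operatorname{Im}\lambda|\le L/2$.

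For $|\operatorname{Im}\lambda|\le2y_0$, the shifted arguments in (4.1) lie in closed substrips of $\pm\Sigma$, so the shifted $Q$-functions do not vanish. The ratios $(\tilde Q_a/Q_a)^{[\pm2]}$ tend to $e^{\mp i\gamma_a}\tilde c_a/c_a$, where $\tilde c_a/c_a$ is real and non-zero. Hence
$$\frac{T_a}{Q_a^{[2]}Q_a^{[-2]}}\to2i\,\frac{\tilde c_a}{c_a}\sin\gamma_a\ne0.\tag{4.6}$$
So $Q_a$ and $1+\mathfrak a_a$ have the same zeros in this strip, with multiplicities.

By (4.2), $Z_a$ extends holomorphically to the strip as $m_a\sinh\lambda-2\delta_a+o(1)$. Cauchy's estimate gives $Z_a'=m_a\cosh\lambda+o(1)$ for $|\operatorname{Im}\lambda|\le y_0$, so $\operatorname{Re}Z_a'>0$ there. Since $Z_a$ is real on the real axis, $\operatorname{Im}Z_a$ has the sign of $\operatorname{Im}\lambda$. The zeros of $1+e^{iZ_a}$ are therefore real and simple. ∎

*Proof of Theorem 1.* Call $(s,g)$ *good* if, for all $a$, the zeros of $Q_a$ modulo $iL$ are real and simple and form an increasing sequence satisfying (4.4). By Lemma 5, $(s,0)$ is good for large $s$. Since $(0,\infty)\times\mathcal A$ is connected, it suffices to show that the good set is open and closed.

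*Openness.* Take $X$ from Lemma 5 for a compact neighbourhood of a good point, with $Q_a(\pm X)\ne0$ at that point. The rectangle $|\operatorname{Re}\lambda|\le X$, $|\operatorname{Im}\lambda|\le L/2$ has no zeros on its boundary and finitely many simple real zeros inside.

By Rouché's theorem, a small change of parameters moves these zeros continuously and creates no others. They remain real, because non-real zeros come in conjugate pairs. Together with Lemma 5, this shows that no $Q_b$ vanishes in $\Sigma$.

So $Z_a$ is defined on all of $\mathbb R$ and is continuous in the parameters. By (4.1), its value at each zero is an odd multiple of $\pi$, and therefore does not change. The values $Z_a(\pm X)$ are not odd multiples of $\pi$. By Lemma 5, the quantum numbers occurring in each tail are then also unchanged.

*Closedness.* Consider a convergent sequence of good points. The limiting $Q_a$ is not identically zero, by Proposition 4. By Hurwitz's theorem it has no zeros in $\Sigma$. Hence the functions $Z_a$ converge locally uniformly, and $Z_a-m_a\sinh\lambda$ is uniformly bounded on $\mathbb R$.

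By (4.4), each $\lambda_n^{(a)}$ stays bounded, and only a bounded range of $n$ occurs in a given bounded interval. Pass to a subsequence along which every $\lambda_n^{(a)}$ converges. The limits satisfy (4.4), so they are distinct. By Hurwitz's theorem they are all the real zeros of the limit, and each is simple.

Finally, (4.5) follows from (4.3), (4.4) and Proposition 4. ∎

### 4.2 Uniqueness and the non-linear integral equations

Let $M>1/(h-1)$, so that $\kappa:=2\pi/L>1$. By (2.11), the function
$$\hat Q_a=Q_a\exp\Big(-2\mu_a\ell\,\frac{\sin(L/2-\eta)}{\sin(L/2)}\cosh\lambda-\frac{2\delta_a\lambda}L\Big)$$
is $iL$-periodic. In terms of $\hat Q_a$, the equation $\mathfrak a_a=-1$ becomes
$$\prod_b\frac{\hat Q_b(\lambda_n^{(a)}+i\eta C_{ab})}{\hat Q_b(\lambda_n^{(a)}-i\eta C_{ab})}=-\omega^{1+\alpha_a\cdot g},\qquad\omega=e^{2\pi i/h(M+1)},\tag{4.7}$$
where factors with $C_{ab}=0$ are omitted. This is the form found in [14] in the conformal limit.

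Define $\Theta_{ab}(x)=2\operatorname{Arg}\big(1-e^{\kappa(x+i\eta C_{ab})}\big)$ if $C_{ab}\ne0$, and $\Theta_{ab}=0$ otherwise.

**Theorem 2.** *(a) For $M>1/(h-1)$,*
$$\hat Q_a(\lambda)=\mathrm{const}\prod_{n\ge0}\big(1-e^{\kappa(\lambda-\lambda_n^{(a)})}\big)\prod_{n<0}\big(1-e^{\kappa(\lambda_n^{(a)}-\lambda)}\big),\tag{4.8}$$
*and the roots satisfy the closed system*
$$\sum_b\Big[\sum_{k\ge0}\Theta_{ab}(\lambda_n^{(a)}-\lambda_k^{(b)})-\sum_{k<0}\Theta_{ab}(\lambda_k^{(b)}-\lambda_n^{(a)})\Big]-\frac{2\gamma_a}{M+1}=(2n+1)\pi.\tag{4.9}$$

*(b) For $M>1$, the roots are the only real solution of (4.9) with $m_a\sinh\lambda_n^{(a)}\sim2\pi n$ as $|n|\to\infty$.*

*(c) For $M>1$, the functions $Z_a$ are strictly increasing and satisfy*
$$Z_a(\lambda)=m_a\sinh\lambda-2\delta_a+2\sum_b\int_{\mathbb R}G_{ab}(\lambda-x)\operatorname{Arg}\big(1+e^{iZ_b(x)}\big)dx,\tag{4.10}$$
*where*
$$\int_{\mathbb R}e^{-ikx}G(x)\,dx=1-\frac{\sinh(Lk/2)}{\sinh(\eta k/M)}\,(2\cosh\eta k-B)^{-1}.$$

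*Proof.* (a) We have $\log|\hat Q_a|\le C\cosh\operatorname{Re}\lambda$. Away from the real axis this follows from Proposition 4, and near it from (4.1) and (4.6). As a function of $e^{\kappa\lambda}\in\mathbb C^*$, $\hat Q_a$ therefore has order at most $1/\kappa<1$ at $0$ and at $\infty$. Hadamard factorization gives (4.8) up to a factor $e^{J\kappa\lambda}$ with $J\in\mathbb Z$.

To find $J$, let $\lambda=x+iL/2$ with $x\to+\infty$. Proposition 4 gives
$$\log|\hat Q_a|=\mathrm{const}\cdot e^x-2\delta_ax/L+O(1).$$
By (4.5), $e^{\lambda_n^{(a)}}=\frac{4\pi}{m_a}\big(n+\frac12+\frac{\delta_a}\pi+o(1)\big)$ as $n\to\infty$. Bounding the $o(1)$ above and below by small constants and applying the Euler–Maclaurin formula gives
$$\sum_{n\ge0}\log\big(1+e^{\kappa(x-\lambda_n^{(a)})}\big)=\mathrm{const}\cdot e^x-\kappa\delta_ax/\pi+o(x).$$
Since $\kappa/\pi=2/L$, we get $J=0$.

Now insert (4.8) into (4.3). Each factor is positive on the middle line and avoids the negative axis in $\Sigma$, so its argument is the principal one. The terms in $\sinh\lambda$ cancel by (2.1). The constants add up to $(4\eta/L-2)\gamma_a=-2\gamma_a/(M+1)$. Thus $Z_a(\lambda)$ is the left side of (4.9) with $\lambda_n^{(a)}$ replaced by $\lambda$.

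(b) For $C_{ab}\ne0$,
$$\Theta_{ab}'(x)=-\frac{\kappa\sin(\kappa\eta C_{ab})}{\cosh\kappa x-\cos(\kappa\eta C_{ab})},\qquad\kappa\eta=\frac{\pi M}{M+1}.$$
When $M>1$ this is positive both for $C_{ab}=2$ and for $C_{ab}=-1$.

Let $x_n^{(a)}$ be a second solution with the stated growth. Then $x_n^{(a)}-\lambda_n^{(a)}\to0$ as $|n|\to\infty$. If this difference is positive somewhere, it attains its maximum at some $(a,n)$. For all $(b,k)$ we then have
$$x_n^{(a)}-x_k^{(b)}\ge\lambda_n^{(a)}-\lambda_k^{(b)},$$
with strict inequality for large $|k|$. So the two left sides of (4.9) differ, which is a contradiction. A negative minimum is excluded in the same way.

(c) The positivity of $\Theta'$ gives $Z_a'>0$. So $\Delta_a=2\operatorname{Arg}(1+e^{iZ_a})$ jumps exactly at the roots, and $(Z_a'-\Delta_a')/2\pi$ is the sum of unit point masses at the roots. With $\Phi=\Theta'/2\pi$, the formula for $Z_a$ in (a) gives $Z'=\Phi*(Z'-\Delta')$.

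For $|\operatorname{Im}k|<\kappa$, the Fourier transform of $\Phi$ satisfies
$$1-\hat\Phi(k)=\frac{\sinh(\eta k/M)}{\sinh(Lk/2)}(2\cosh\eta k-B).$$
This matrix is invertible for real $k$, and at $k=\pm i$ it annihilates the vector $(m_a)$. The bounded function $\tilde Z=Z-m\sinh\lambda+2\delta$ therefore satisfies $\tilde Z'-\Phi*\tilde Z'=-\Phi*\Delta'$. Hence $\tilde Z=G*\Delta+\mathrm{const}$, where $G$ is a Schwartz function.

As $\lambda\to\infty$ we have $\tilde Z\to0$. Also $G*\Delta\to0$, because $\Delta_b$ is a mean-zero periodic function of $Z_b$ and $Z_b'=m_b\cosh\lambda+o(1)$. So the constant vanishes. ∎

Equations (4.10) are the ground state equations of [17], with twists $2\delta_a$.

### 4.3 Conformal limit

The conformal linear problem in $V^{(a)}$ is
$$\Big(\partial_x+\frac gx+\sum_bE_b+(x^N-E)E_0\Big)\psi=0.\tag{4.11}$$
By [6, I, §2], it has a solution $\psi^{(a)}$, unique up to normalization and entire in $E$, which as $x\to+\infty$ is asymptotic to a non-zero multiple of
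$$\exp\Big(-\mu_a\int^x(x^N-E)^{1/h}dx\Big)(x^N-E)^{-\rho/h}\mathbf v_a.\tag{4.12}$$
The spectral determinant $Q_a^{\rm cf}(E)$ is the $\mathbf e_1$-component of $\lim_{x\to0}x^g\psi^{(a)}$.

**Theorem 3.** *For simply-laced $\mathfrak g$, $M>0$ and $g\in\mathcal A$, every zero of $Q_a^{\rm cf}$ is real, positive and simple.*

*Proof.* Put $\lambda=\lambda'-(M+1)\log s$ and $E=e^{2\pi\lambda'/L}$, and let $s\to0$. Appendix B shows that $Q_a^{\rm cf}(0)\ne0$. It also shows that
$$e^{-\omega_a\cdot\phi_0/2}\,e^{-\frac M{M+1}\lambda\,\omega_a\cdot(\rho+g)}\,Q_a(\lambda)\tag{4.13}$$
converges, locally uniformly in $\lambda'$, to $Q_a^{\rm cf}(E)$ times a zero-free holomorphic function. By Theorem 1 and Hurwitz's theorem, all zeros of $Q_a^{\rm cf}$ are positive.

The prefactor in (4.13) cancels in $iZ_a'=\mathfrak a_a'/\mathfrak a_a$. Hence $Z_a'$ stays bounded on compact real intervals of $\lambda'$. By (4.4), consecutive roots in such an interval remain a positive distance apart, so the limiting zeros are simple. ∎

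### 4.4 Non-simply laced cases

Let $\mathsf f$ be a non-trivial diagram automorphism that fixes $g$. By uniqueness it fixes $\phi$. On the fixed subspace, (2.4) is the Toda equation whose roots are the averages of the $\alpha_j$ over the orbits of $\mathsf f$. As in [9], this gives
$$D_{r+1}\to B_r^{(1)},\quad A_{2r-1}\to C_r^{(1)},\quad E_6\to F_4^{(1)},\quad D_4\to G_2^{(1)}.$$
It also gives $A_{2r}\to A_{2r}^{(2)}$, with $p$ attached to the long root, as in the scalar equation of [14, Appendix A].

In the first four cases, the lift of $\mathsf f$ to $\mathfrak g$ fixes $E_0$ and preserves the colours. For $A_{2r}$ it reverses the sign of $E_0$ and exchanges the colours [23]. In all cases it maps the linear problem in $V^{(a)}$ to the one in $V^{(\mathsf fa)}$. So $Q_{\mathsf fa}$ is a constant multiple of $Q_a$.

In the first four cases $\mathbf A$ takes values in the fixed subalgebra. The eigenvalue $\mu_a$ is simple and $\mathbf v_a$ has a non-zero $\mathbf e_1$-component. So $\mathbf v_a$, and with it $\Psi^{(a)}$, lies in the fundamental module of that subalgebra generated by $\mathbf e_1$. Thus $Q_a$ is the $Q$-function of the non-simply laced problem itself.

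Theorems 1–3 therefore hold for all five types, with the $Q$-functions in each orbit identified. In particular, (4.7) gives the $A_{2r}^{(2)}$ equations of [14] and the folded equations of [9] at finite mass, with real simple roots.

## 5 Discussion

We have shown that the Toda linear problem yields the ground state solution of the Bethe ansatz equations, in the sense of real roots with all quantum numbers occupied. For $M>1$, any $Q$-function of a quantum model whose roots are real, satisfy (4.9) and have the same leading growth must have exactly these roots. We have not constructed the $\mathbf Q$-operators of the quantum field theory, so that part of the conjecture of [14] remains open.

Theorems 1 and 3 hold for all $M>0$. Uniqueness and the integral equations use the positivity of $\Theta'$ and are proved only for $M>1$. We have not treated $A^{(2)}_{2r-1}$, $D^{(2)}_{r+1}$, $E_6^{(2)}$ or $D_4^{(3)}$. There the ground state is expected to contain strings of complex roots [4], so a different statement is needed.

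## Appendix A: The Toda solution

We prove Proposition 2. Since $\max_j\alpha_j\cdot v\ge c|v|$, and every term below is non-negative,
$$\sum_jn_j(\alpha_j\cdot v)(e^{\alpha_j\cdot v}-1)\ge c\,(|v|^2+|v|^3).\tag{A.1}$$

**Existence.** Use the coordinate $\zeta=z^N$, and let $s\le s_0$. Choose a smooth $\phi_*$, depending continuously on $(s,g)$, that equals $2g\log t$ near $0$ and $\frac2h\rho\log|p|$ for $t\ge s_0+1$. For $v=\phi-\phi_*$, equation (2.4) becomes
$$\Delta_\zeta v=\sum_jW_j\alpha_j(e^{\alpha_j\cdot v}-1)+f,\tag{A.2}$$
where
$$W_j=4N^{-2}n_j|\zeta|^{2/N-2}|p_j|^2e^{\alpha_j\cdot\phi_*},\qquad f=\sum_jW_j\alpha_j-\Delta_\zeta\phi_*\quad(\zeta\neq0).$$
Near $0$ we have $W_j=O(|\zeta|^{2k_j/N-2})$. So $W_j\in L^q_{\rm loc}$ for some $q>1$, and $f\in L^q$ has compact support.

On a large disc, minimize the convex functional
$$\int\Big(\tfrac12|\nabla v|^2+\sum_jW_j(e^{\alpha_j\cdot v}-1-\alpha_j\cdot v)+f\cdot v\Big)$$
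over $H_0^1$. By Trudinger's inequality and elliptic regularity, the minimizer is a continuous solution of (A.2). Kato's inequality and (A.1) give
$$\Delta_\zeta|v|\ge W|v|-|f|,\qquad W=c\min_j(W_j/n_j).$$

Take a bump function $\chi\ge0$ supported in $t>s_0+1$, with $\int\chi=\int|f|$. The equation $\Delta_\zeta\beta=\chi-|f|$ has a bounded solution, namely its logarithmic potential. Add a constant so that $\beta\ge0$ and $W\beta\ge\chi$. Then $\Delta_\zeta(|v|-\beta)\ge W(|v|-\beta)$, so $|v|\le\beta$ by the maximum principle. This bound is independent of the disc and locally uniform in $(s,g)$. Exhausting the plane gives a bounded solution.

**Uniqueness and (a).** For two solutions, $|\phi-\phi'|^2$ is bounded and subharmonic on $\mathbb C^*$, hence constant. Strict monotonicity of the right side of (2.4) then forces $\phi=\phi'$. Evenness in $\theta$ follows.

The function $v$ is bounded in $W^{2,q}_{\rm loc}$, so it is Hölder continuous. Interior estimates on discs of radius $|\zeta|/2$ give the bounds in (a). Compactness and uniqueness give continuity in $(s,g)$.

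**Proof of (b).** In the flat coordinate, $\partial_w\bar\partial_wu=\sum_jn_j\alpha_j(e^{\alpha_j\cdot u}-1)$. By (A.1),
$$\Delta_w|u|\ge c\,(|u|+|u|^2).$$
Each point is the centre of an immersed flat disc of any radius less than $\mathsf d$. The Keller–Osserman barrier $C(\frac1{16}-|w|^2)^{-2}$ gives $|u|\le C$ for $\mathsf d\ge\frac12$. On the disc of radius $\mathsf d-\frac12$, comparison with a multiple of the Bessel function $I_0(\sqrt c\,|w|)$ gives exponential decay. Interior estimates then give the bounds on the derivatives.

**Proof of (c).** By scaling, the points within distance $c_1s^{M+1}$ of the apex form a flat cone, for a small fixed $c_1$. On its rim $|u|\le C$ by (b). For $g=0$, $u$ is bounded at the apex, so the apex is removable for the maximum principle.

Comparison with a multiple of $I_0(\sqrt c\,\mathsf d)$ shows that $u\to0$ uniformly within any fixed distance $X$ of the apex. The regularity argument of (a), applied in a uniformizing coordinate of this cone, gives $|\nabla_wu|\le o(1)\,\mathsf d^{\epsilon-1}$ there. By (b) and (2.7), the rest of the ray contributes $O(e^{-cX})$, uniformly in $s$. Letting $X\to\infty$ proves (c).

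## Appendix B: Limits of the linear problem

We work on the central ray throughout. We first take $\operatorname{Re}\lambda\ge0$ and treat the other sign afterwards.

**The infrared limit.** Let $g=0$ and $s\to\infty$, with $\lambda$ in a closed substrip of $\Sigma$. By Proposition 2(c), $\int\|\mathcal R\|\to0$ over the whole ray, uniformly in $\lambda$. By (2.9),
$$Y|_{t=0}=\mathbf v_a+\int\mathcal U\mathcal R\,\mathbf v_a\to\mathbf v_a .$$
Since $\mathbf F_a=e^{u/2}Y|_{t=0}$, this proves Proposition 4(b).

**An outer estimate.** Let $(s,g)$ range over a compact subset of $[0,\infty)\times\mathcal A$, with $s>0$. Consider an admissible final segment of the ray on which $|p|\ge c_0(t+s)^N$. There $|dw|\asymp d\tau$. Using $e^{\alpha_j\cdot u}=|p_j|^2|p|^{-2/h}e^{\alpha_j\cdot\phi}$, we obtain
$$|\nabla_wu|\le C\min(\tau^{-1},\tau^{-2}),\qquad|\nabla_w^2u|+|e^{\alpha_j\cdot u}-1|\le C\tau^{-2}.$$
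For bounded $\tau$ this is Proposition 2(a). For large $\tau$ it follows from Proposition 2(b) and (2.7).

The element $\Xi=-\sum_bn_b^{-1}(\omega_b\cdot\partial_wu)E_b^\top$ satisfies $[\Lambda,\Xi]=-\partial_wu$. Where $|e^\lambda|\tau\ge C_0$, with $C_0$ large, substitute $Y=\Gamma Y_1$ with $\Gamma=1+e^{-\lambda}\Xi$. This keeps $\mathcal N$ and replaces $\mathcal R$ by
$$e^{-\lambda}\Gamma^{-1}\Big[(\partial_wu)\Xi\,dw+d\Xi+\Big(e^{-\lambda}[\Lambda^\top,\Xi]+\sum_j(e^{\alpha_j\cdot u}-1)E_j^\top\Gamma\Big)d\bar w\Big],$$
which is $O(|e^{-\lambda}|\tau^{-2}d\tau)$. Applying (2.9) to $Y_1$ gives, uniformly for $|e^\lambda|\tau\ge C_0$,
$$\|\mathcal U(P,P')\|\le C,\qquad Y=\mathbf v_a+O\big(|e^{-\lambda}|\tau^{-1}\big).\tag{B.1}$$

**Large spectral parameter.** Take a sequence with $\operatorname{Re}\lambda\to+\infty$, along which $(\operatorname{Im}\lambda,s,g)$ converges in $(0,L)\times(0,\infty)\times\mathcal A$. Put
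$$\xi=s^Me^{\lambda-i\eta}z,\qquad H=s^{M(\rho+g)}e^{-\phi_0/2},$$
$$y=e^{-2\mu_a\ell\cosh(\lambda-i\eta)}HD^{-1}e^{(\lambda+i\theta)g}\Psi^{(a)}.$$
Then $y(0)=H\mathbf F_a(\lambda)$. Write (2.10) in terms of $y$. On bounded intervals of $|\xi|$, Proposition 2(a) shows that:

- the coefficient of $E_j$ is $(1+o(1))\,\xi^{k_j-1}d\xi$;
- the coefficient of $E_j^\top$ is $O(|e^{-2k_j\lambda}\xi^{k_j-1}d\xi|)$;
- the Cartan term has integral $O(t^\epsilon)$, which tends to zero.

So the coefficients converge in $L^1$. For fixed $\xi\ne0$, (2.8) gives $y=(1+o(1))e^{-\mu_a\xi}\xi^gY$. By (B.1), a subsequence of $y$ converges, locally uniformly on $|\xi|\ge0$, to a solution of
$$y'+\sum_j\xi^{k_j-1}E_j\,y=0,\qquad y=e^{-\mu_a\xi}\xi^g\big(\mathbf v_a+O(1/\xi)\big).\tag{B.2}$$
The bound on $\mathcal U$ passes to the limit, so this solution is unique. Also $y(0)\ne0$, because the coefficients are integrable at $0$.

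The limit of $\mathbf F_a$ thus depends only on the limit of $(\operatorname{Im}\lambda,s,g)$, which proves locally uniform convergence. The function $\lim_{T\to\infty}\mathbf F_a(\lambda+T)$ is holomorphic in $\Sigma$ and depends only on $\operatorname{Im}\lambda$, so it is constant. It is real because $\mathbf F_a$ is real on the middle line. This proves Proposition 4(a) for the upper sign.

**Negative $\operatorname{Re}\lambda$.** Replace $p^{-\rho/h}e^{\phi/2}$ in (2.8) by $\bar p^{\rho/h}e^{-\phi/2}$. This multiplies $Y$ by $e^u$, which does not change its limit at infinity. In the equation for $Y$ it exchanges $(w,\lambda,E_j)$ with $(\bar w,-\lambda,E_j^\top)$ and reverses the sign of the Cartan term. The preceding arguments then apply with $\xi=s^Me^{-\lambda+i\eta}\bar z$, and with $H^{-1}$, $E_j^\top$, $\xi^{-g}$ in place of $H$, $E_j$, $\xi^g$. This completes Proposition 4(a) and (b).

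**The conformal limit.** In the limit of Section 4.3, put
$$x=e^{\lambda/(M+1)}z>0,\qquad y=e^{-\phi_0/2}e^{-\frac M{M+1}\lambda(\rho+g)}e^{(\lambda+i\theta)g}\Psi^{(a)}.$$
The $\mathbf e_1$-component of $y(0)$ is (4.13). As before, the coefficients of (2.10) converge in $L^1$ on bounded intervals of $x$. The limiting equation is
$$y'+\Big(\sum_bx^{k_b-1}E_b+(x^N-E)x^{k_0-1}E_0\Big)y=0,\tag{B.3}$$
which is (4.11) for $\psi=x^{-g}y$.

The estimate (B.1) applies for $t\ge2s$, where $|e^\lambda|\tau\asymp x^{M+1}$. At fixed $(x,\lambda')$, the quantity $e^\lambda w$ is a primitive of $(x^N-E)^{1/h}$ that does not depend on $s$, while $e^{-\lambda}\bar w\to0$. The same compactness and uniqueness argument shows that $x^{-g}y$ converges, locally uniformly in $\lambda'$, to a solution with asymptotics (4.12). This limit is holomorphic in $\lambda'$ and is a non-zero multiple of $\psi^{(a)}$, as required.

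Finally let $E=0$, and put $g'=(g-M\rho)/(M+1)$, which lies in $\mathcal A$. The substitutions $\xi=x^{M+1}/(M+1)$ and $y\to(M+1)^{-g'}y$ turn (B.3) into (B.2) with twist $g'$. Hence $Q_a^{\rm cf}(0)$ is a non-zero multiple of the $\mathbf e_1$-component of $\mathbf q_a^+(1,g')$. It is non-zero by Proposition 4(c).
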